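\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\acts}{\curvearrowright}

\begin{document}

\title[A short proof of Jiang's embedding theorem]{A short proof of Jiang's embedding theorem for the cohomology of algebraic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma: G\acts X$ be a weakly mixing algebraic action. We give a short, self-contained proof that $H^n(G,\T)\oplus H^n(G,\widehat X)$ embeds in $H^n(G\acts X;\T)$ for $n=1$, and also for $n=2$ when one diagonal power $\sigma^k$ with $k\geq 3$ is $\T$-cocycle superrigid. This contains a theorem of Jiang. A second difference removes constants and characters together, so superrigidity is applied only once. The proof then reduces to finding a common eigenvector of commuting matrices.
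\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable discrete group and let $X$ be a compact metrizable abelian group, with Haar probability measure $\nu$ and dual group $\widehat X$. An action $\sigma: G\acts X$ by continuous automorphisms is called an \textbf{algebraic action}. It preserves $\nu$, and we write $\sigma^k$ for the diagonal action on $(X^k,\nu^k)$. Constants of modulus one and characters are both functions from $X$ to the unit circle $\T$, so there are natural homomorphisms
\[
\iota_n: H^n(G,\T)\oplus H^n(G,\widehat X)\longrightarrow H^n(G\acts X;\T).
\]
Their injectivity allows one to detect measurable cohomology by algebra. Two earlier results address it.

\begin{itemize}
\item Jiang \cite[Theorem 1.1]{Jiang} proved that $\iota_1$ is injective if $\sigma$ is weakly mixing. He proved the same for $\iota_2$ if, in addition, $\sigma^2$ and $\sigma^4$ are $\T$-cocycle superrigid and $H^2(G,\widehat X)$ is torsion free. This led to a negative answer to a question of Popa \cite[Section 6.6]{Popa}.
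\item Chifan, Ioana, Osin and Sun \cite[Theorem 3.7]{CIOS} removed the hypothesis on torsion.
\end{itemize}

The purpose of this note is to give a simpler proof. It yields the theorem in the following form.

\begin{theorem}\label{main}
Let $\sigma: G\acts (X,\nu)$ be a weakly mixing algebraic action. Then $\iota_1$ is injective. If $\sigma^k$ is $\T$-cocycle superrigid for some $k\geq 3$, then $\iota_2$ is injective as well. Equivalently, in each of these cases $H^n(G,\T)$ is a subgroup of $H^n(G\acts X;\T)$, and the natural map gives an embedding
\[
H^n(G,\widehat X)\hookrightarrow \frac{H^n(G\acts X;\T)}{H^n(G,\T)}.
\]
\end{theorem}

Taking $k=4$ gives Jiang's theorem, with no assumption on $\sigma^2$ or on torsion.

\begin{remark}
(a) In degree two, the proof in \cite{Jiang} applies superrigidity three times. Two of these applications deal with scalar $2$-cocycles, over $X$ and over $X^2$, through a tensor splitting argument based on \cite{Furman}. The third produces a function on $X^2$ which is a symmetric $2$-cocycle up to signs. The torsion hypothesis disposes of the signs, and Moore's theory \cite{Moore} shows that the resulting cocycle is a coboundary. These last two steps can be replaced by the vanishing theorem of Ioana, Popa and Vaes \cite[Theorem 3.3]{IPV}.

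Our proof has no separate step for scalar cocycles, and it constructs no $2$-cocycle on the group $X$. Superrigidity is applied once, and only one identity is checked for the function it provides. Beyond basic measure theory and linear algebra, we use only the completeness of characters in $L^2(X)$ and the spectral theorem for compact positive operators. This comparison is with \cite{Jiang} and \cite{IPV}; we have not been able to consult the proof given in \cite{CIOS}.

(b) Several ingredients come from earlier work. The plan of taking differences of a cochain, untwisting them, and correcting the cochain by a coboundary is Jiang's. Identity \eqref{comm} below, for $k=2$, occurs in the course of his argument. The twisted translations in Lemma \ref{eigen}, and the fact that their commutation constant must be $1$, are an elementary abelian form of the first steps in the proof of \cite[Theorem 3.3]{IPV}. Finding a finite-dimensional invariant subspace by means of a compact operator goes back to Peter and Weyl, and is used for cocycles in \cite[Lemma 2.4]{PS}. Second differences along parallelograms are familiar from Gowers norms and from \cite{HK}. The direct sum formulation appears, for Bernoulli shifts, in the introduction of \cite{ISW}.

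What we add is the observation that one can apply superrigidity to the second difference, and that the commutation relation alone then finishes the proof.
\end{remark}

Section \ref{prelim} fixes notation and proves two lemmas, neither of which involves $G$. Theorem \ref{main} is deduced from them in Section \ref{proofsec}. Two consequences are recorded in Section \ref{appl}, and two questions in Section \ref{quest}.

\section{Preliminaries}\label{prelim}

For a standard probability space $Y$, let $M(Y)$ be the multiplicative group of measurable maps $Y\to\T$, modulo equality almost everywhere. All identities between measurable functions are meant almost everywhere. A measure preserving action $G\acts Y$ makes $M(Y)$ a $G$-module by $(gf)(p)=f(g^{-1}p)$.

\begin{definition}
The \textbf{cohomology of the action} is the group cohomology $H^n(G\acts Y;\T)=H^n(G,M(Y))$. The coboundary maps that we need are
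\[
(db)_g=\frac{gb}{b},\qquad (dt)_{g,h}=\frac{t_g\cdot gt_h}{t_{gh}},
\]
where $b\in M(Y)$ and $t=(t_g)_{g\in G}$ is a family in $M(Y)$. The family $t$ is a \textbf{$1$-cocycle} if $dt=1$.
\end{definition}

\begin{definition}
The action $G\acts Y$ is \textbf{weakly mixing} if its diagonal action on $Y^m$ is ergodic for every $m\geq 1$. (It is standard that $m=2$ suffices.) It is \textbf{$\T$-cocycle superrigid} if every $1$-cocycle has the form $g\mapsto\lambda_g\cdot gu/u$, with $u\in M(Y)$ and $\lambda\in\operatorname{Hom}(G,\T)$. We do not require the action to be free.
\end{definition}

Put
\[
P=\{\lambda\chi:\lambda\in\T,\ \chi\in\widehat X\}\subset M(X).
\]
The continuous function $\lambda\chi$ determines $\lambda$, as its value at $0$. Hence $P\cong\T\times\widehat X$ as a $G$-module, and $\iota_n$ is the map $H^n(G,P)\to H^n(G,M(X))$ induced by inclusion.

Fix $k\geq2$ and write $X^k=X\times\Omega$, where $\Omega=X^{k-1}$. \emph{The first coordinates of points $\omega,\omega'\in\Omega$ are always denoted by $y,y'$.} We regard $M(\Omega)$ as the subgroup of $M(X\times\Omega)$ consisting of the functions of $(x,\omega)$ that do not depend on $x$. Define a homomorphism
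\[
\partial: M(X)\to M(X\times\Omega),\qquad (\partial f)(x,\omega)=\frac{f(x+y)}{f(x)}.
\]
It is well defined because addition carries $\nu^2$ to $\nu$.

The first lemma is classical.

\begin{lemma}\label{char}
If $f\in M(X)$ and $\partial f\in M(\Omega)$, then $f\in P$.
\end{lemma}

\begin{proof}
We have $f(x+y)=f(x)r(y)$ for some $r\in M(X)$. Choose $\chi\in\widehat X$ with $\langle f,\chi\rangle\neq0$. Multiplying by $\overline{\chi(y)}$ and integrating over $y$ gives $\langle f,\chi\rangle\chi=\langle r,\chi\rangle f$. So $f$ is a scalar multiple of $\chi$.
\end{proof}

\begin{lemma}\label{eigen}
Suppose that $u\in M(X\times\Omega)$ and $a\in\T$ satisfy
\begin{equation}\label{comm}
u(x,\omega)\,u(x+y,\omega')=a\,u(x,\omega')\,u(x+y',\omega)
\end{equation}
for almost every $(x,\omega,\omega')$. Then $u\cdot\partial v\in M(\Omega)$ for some $v\in M(X)$.
\end{lemma}

\begin{proof}
Choose a Borel representative of $u$, and define unitaries on $L^2(X)$ by
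\[
(U_\omega\xi)(x)=u(x,\omega)\,\xi(x+y).
\]
We shall find $v$ as a common eigenvector. By \eqref{comm}, $U_\omega U_{\omega'}=aU_{\omega'}U_\omega$ for almost every $(\omega,\omega')$.

In the strong operator topology, the unitaries on $L^2(X)$ form a second countable topological group, and $\omega\mapsto U_\omega$ is measurable by Fubini's theorem. Let $S$ be the essential range of this map, so that $U_\omega\in S$ for almost every $\omega$. The relation $VW=aWV$ is closed, so it holds on the essential range of $(\omega,\omega')\mapsto(U_\omega,U_{\omega'})$, which is $S\times S$. Taking $V=W$ gives $a=1$. Thus the elements of $S$ commute.

Write $\omega=(y,\zeta)$, fix $\zeta\in X^{k-2}$ such that $U_{(y,\zeta)}\in S$ for almost every $y$, and form the weak integral
\[
K=\int_X U_{(y,\zeta)}\,d\nu(y).
\]
This is the integral operator with kernel $(x,x')\mapsto u(x,(x'-x,\zeta))$. The kernel has modulus one, so $K$ is nonzero and Hilbert--Schmidt. The unitaries in $S$ commute with $K$, hence with $K^*K$. They therefore preserve the eigenspace of $K^*K$ for its largest eigenvalue, which is nonzero and finite-dimensional. Since they commute, they have a common unit eigenvector $v$ there. Thus
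\[
u(x,\omega)\,v(x+y)=w(\omega)\,v(x),\qquad\text{where } w(\omega)=\langle U_\omega v,v\rangle\in\T.
\]
In particular $|v(x+y)|^2=|v(x)|^2$, and integrating over $y$ gives $|v|=1$. So $v\in M(X)$ and $u\cdot\partial v=w$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

\begin{proof}
Take $k=3$ when $n=1$, and take $k$ as in the hypothesis when $n=2$. Let $z$ denote the second coordinate of $\omega\in\Omega$, and define the second difference
\[
D:M(X)\to M(X\times\Omega),\qquad
(Df)(x,\omega)=\frac{f(x+y)}{f(x)}\cdot\frac{f(z)}{f(z+y)}.
\]
Since $G$ acts by automorphisms, $\partial$ and $D$ are homomorphisms of $G$-modules, so they commute with $d$. The formula shows that $Df=1$ for $f\in P$, and that $Df/\partial f\in M(\Omega)$ for every $f\in M(X)$.

\medskip
\textbf{Case $n=1$.}
Suppose that $c=db$ takes values in $P$, where $b\in M(X)$. Then $d(Db)=Dc=1$. So $Db$ is $G$-invariant, and hence constant by weak mixing. Therefore $\partial b\in M(\Omega)$, and $b\in P$ by Lemma \ref{char}. Thus $[c]=0$ in $H^1(G,P)$.

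\medskip
\textbf{Case $n=2$.}
Suppose that $c=dt$ takes values in $P$, where $t_g\in M(X)$. Then $d(Dt)=Dc=1$, so superrigidity of $\sigma^k$ gives $Dt_g=\lambda_g\cdot gu/u$ with $u\in M(X\times\Omega)$ and $\lambda_g\in\T$. Consequently
\begin{equation}\label{key}
\frac{gu}{u}=r_g\cdot\partial t_g\qquad\text{with } r_g\in M(\Omega),\quad g\in G.
\end{equation}

Consider the homomorphism of $G$-modules $C:M(X\times\Omega)\to M(X\times\Omega^2)$ given by
\[
(CF)(x,\omega,\omega')=\frac{F(x,\omega)\,F(x+y,\omega')}{F(x,\omega')\,F(x+y',\omega)}.
\]
For $F=r_g\cdot\partial t_g$, the numerator and the denominator both equal
\[
r_g(\omega)\,r_g(\omega')\,\frac{t_g(x+y+y')}{t_g(x)}.
\]
Applying $C$ to \eqref{key} therefore shows that $Cu$ is $G$-invariant. By weak mixing it is constant, which is to say that $u$ satisfies \eqref{comm}.

Lemma \ref{eigen} now gives $v\in M(X)$ with $w:=u\cdot\partial v\in M(\Omega)$. Put $s_g=t_g\cdot gv/v$. Then $ds=dt=c$, and by \eqref{key},
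\[
\partial s_g=r_g^{-1}\cdot\frac{gu}{u}\cdot\frac{g(\partial v)}{\partial v}
=r_g^{-1}\cdot\frac{gw}{w}\in M(\Omega).
\]
So $s_g\in P$ for all $g$ by Lemma \ref{char}, and $[c]=0$ in $H^2(G,P)$.
\end{proof}

\begin{remark}\label{ktwo}
In the case $n=2$, the assumption $k\geq3$ served only to obtain \eqref{key}. From that equation onward, the argument is valid for $k=2$ as well.
\end{remark}

\section{Applications}\label{appl}

If Jiang's hypotheses on $\sigma^2$ and on torsion are kept, the same proof shows that the hypothesis on $\sigma^4$ can be dropped instead.

\begin{corollary}\label{square}
Let $\sigma:G\acts X$ be a weakly mixing algebraic action such that $\sigma^2$ is $\T$-cocycle superrigid. Then $\iota_2$ is injective on each of its two summands. If $H^2(G,\widehat X)$ has no element of order two, then $\iota_2$ is injective.
\end{corollary}

\begin{proof}
Take $k=2$. If $dt$ takes values in $\T$, then $(\partial t_g)_g$ is a $1$-cocycle for $\sigma^2$. If $dt$ takes values in $\widehat X$, then the functions $(x,y)\mapsto(\partial t_g)(x,y)/t_g(y)$ form such a $1$-cocycle. In either case superrigidity gives \eqref{key}, so $[dt]=0$ in $H^2(G,P)$ by Remark \ref{ktwo}. This proves the first assertion.

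For the second, suppose that $\theta c=dt$, where $\theta$ and $c$ are $2$-cocycles with values in $\T$ and $\widehat X$ respectively. Setting $t'_g(x)=t_g(x)/t_g(-x)$ gives $dt'=c^2$. By the first assertion $2[c]=0$, and hence $[c]=0$. Then $\iota_2([\theta],0)=0$, so $[\theta]=0$ too.
\end{proof}

We also recover the application to Bernoulli shifts; compare \cite[Section 4]{Jiang} and \cite[Section 3.4]{CIOS}.

\begin{corollary}
Let $G$ be a countably infinite group with property (T), and let $A$ be a nontrivial countable abelian group. For the Bernoulli shift on $\widehat A^{\,G}$ with Haar measure, there is a natural embedding
\[
H^2(G,\T)\oplus H^2\Big(G,\bigoplus_G A\Big)\hookrightarrow H^2(G\acts\widehat A^{\,G};\T).
\]
\end{corollary}

\begin{proof}
This is a weakly mixing algebraic action with dual module $\bigoplus_G A$, and its third power is again a Bernoulli shift. Every Bernoulli shift of an infinite property (T) group is $\T$-cocycle superrigid \cite[Corollary 4.2]{PS}. So Theorem \ref{main} applies with $k=3$.
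\end{proof}

For $A=\mathbb Z$, this is the embedding behind Jiang's answer to Popa's question. Here it is obtained without first proving that $H^2(G,\mathbb ZG)$ is torsion free.

\section{Further Questions}\label{quest}

Our argument does not settle the following two points.

(1) Can the hypothesis on elements of order two be removed from Corollary \ref{square}? In other words, does Theorem \ref{main} hold for $k=2$?

(2) Is $\iota_3$ injective for the Bernoulli shift $G\acts\T^G$ of an infinite property (T) group? In degree three, the operator $D$ produces a $2$-cocycle for $\sigma^3$, to which superrigidity does not apply.

\end{document}
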